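# Self-adjointness of Schrödinger-type operators of finite τ-Morse index, and two problems of Braverman, Milatovic and Shubin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Cecchini proved that $H=D^*D+V$, on a Hilbert bundle of finite type over a finite von Neumann algebra, is essentially self-adjoint if $V$ is locally bounded and $V\ge -q$ pointwise for a suitable weight $q$. We prove that it suffices for the quadratic form of $H+q$ to have finite τ-Morse index. The potential may be singular, the fibres need not be of finite type, and $q$ may be infinite on large sets.

The case $H+q\ge0$ is new even in finite rank. It answers the question of Braverman, Milatovic and Shubin about the endpoint $\delta=1$ of their theorem. We also disprove their conjecture on the maximal domain in every dimension $n\ge4$, which shows that our local $L^p$ hypothesis is sharp. Finally, we characterize finiteness of the spectral counting function.

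## 1. Introduction

### 1.1. Setting

Let $(M,g)$ be a connected complete Riemannian $n$-manifold with a smooth positive measure $\mu$. Let $A$ be a von Neumann algebra with a finite faithful normal trace $\tau$. Let $E,E'$ be $A$-Hilbert bundles as in [BC], not necessarily of finite type. The case $A=\mathbb C$ covers all separable Hilbert bundles. Transition functions and coefficients of differential operators are smooth in operator norm. Inner products are linear in the first variable, and $|\cdot|$ denotes fibre norms and fibrewise operator norms.

Let $D:C_c^\infty(M,E)\to C_c^\infty(M,E')$ be an $A$-linear first order differential operator. Define $\sigma$ by $D(\varphi u)=\varphi Du+\sigma(d\varphi)u$. We assume that $D$ is elliptic, meaning that $\sigma(\xi)$ is bounded below for each $\xi\neq0$. As in [BC], we also assume $|\sigma(\xi)|\le c|\xi|$. After rescaling $g$, we take $c=1$.

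Let $V=V_1-V_2$, where $V_1,V_2\ge0$ are strongly measurable $A$-linear endomorphisms of $E$ with $|V_j|\in L^2_{\rm loc}$. Put $H=D^*D+V$ on $C_c^\infty(M,E)$, and let $H_{\max}$ be its adjoint. If $H$ is essentially self-adjoint, we also write $H$ for its closure and set
$$N_\tau(\lambda;H)=\operatorname{Tr}_\tau 1_{(-\infty,\lambda]}(H).$$

### 1.2. Previous results

Call $q\ge1$ an *Oleinik weight* if $q^{-1/2}$ is Lipschitz and the metric $q^{-1}g$ is complete.

**Von Neumann algebra coefficients.** Let $E$ be of finite type and $V\in L^\infty_{\rm loc}$. Then $H$ is essentially self-adjoint if $V(x)\ge-q(x)$ for an Oleinik weight [BC, Theorem 2.5]. If $V(x)\ge C$ outside a compact set, then $N_\tau(\lambda;H)<\infty$ for $\lambda<C$ [BC, Theorem 2.9]. The footnote in [BC, §2.4] asks for an extension to the singular potentials of [BMS].

**Finite rank.** Under local hypotheses called Assumptions A and B, [BMS, Theorem 2.7] gives essential self-adjointness if
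$$\delta D^*D+V\ge -q \tag{1}$$
as forms, for an Oleinik weight $q$ and some $\delta<1$. The authors show that this is false for $\delta>1$ and leave $\delta=1$ open.

Their Conjecture 2.4 asserts that Assumption A, which holds for every $0\le V\in L^2_{\rm loc}$, implies $\operatorname{Dom}H_{\max}\subset W^{1,2}_{\rm loc}$. They prove this for $n\le3$ and for scalar principal symbols. It is different from the positivity conjecture in their Appendix B.

**The endpoint $\delta=1$.** This case was known for constant $q$ [BMS, Theorem 2.13], and for real scalar operators with $q$ of quadratic growth [K2, Ch]. The most general result I know is due to Milatovic [Mi]. It treats Bochner Laplacians in finite rank, with $|V_2|$ in the local contractive Dynkin class, and a class of radial weights that are Oleinik weights outside a compact set. Its conclusion is that $H$ has *at most one* self-adjoint extension. This yields essential self-adjointness when an extension is known to exist, as for $\Delta+V$ on functions.

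### 1.3. Definitions

Fix an $A$-linear unitary connection on $E$, which defines the $W^{1,2}$ norm. Put
$$\|u\|_Q^2=\|u\|_{W^{1,2}}^2+(V_1u,u).$$
For compact $K$, let $Q_K$ be the Hilbert space of sections supported in $K$ with finite $Q$-norm, and let $Q_c=\bigcup_KQ_K$. For a real function $w$, write
$$h(u,y)=\int\big(\langle Du,Dy\rangle+\langle Vu,y\rangle\big)d\mu,\qquad h[u]=h(u,u),\qquad h_w[u]=h[u]+\int w|u|^2d\mu .$$

We use three local conditions. In the first and third, $K$ is any compact set and $u$ is any smooth section supported in $K$.

- **(L1)** $(V_2u,u)\le C_K\|u\|_Q^2$.
- **(L2)** $\varphi u\in Q_c$ for all $u\in\operatorname{Dom}H_{\max}$ and $\varphi\in C_c^\infty(M)$.
- **(L3)** $c_K\|u\|_Q^2\le h[u]+C_K\|u\|^2$, with $c_K>0$.

All three hold for $V\in L^\infty_{\rm loc}$, and much more generally by Theorem 2.

Assume (L1), and let $w$ be locally bounded on an open set $\Omega$. For compact $K\subset\Omega$, the form $h_w$ on $Q_K$ is represented by a bounded self-adjoint $A$-linear operator $B$ (see §2). Define the **τ-Morse index** by
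$$\nu(w;K)=\operatorname{Tr}_\tau1_{(-\infty,0)}(B),\qquad \nu(w;\Omega)=\sup_{K\subset\Omega}\nu(w;K).$$
Thus $\nu(w;\Omega)=0$ exactly when $H+w\ge0$ on $C_c^\infty(\Omega,E)$.

A **scale** is a Lipschitz function $\ell:M\to[0,1]$ such that $\int_\gamma\ell\,ds=\infty$ for every curve $\gamma$ going to infinity. If $q$ is an Oleinik weight, then $q^{-1/2}$ is a scale. A scale is also allowed to vanish.

### 1.4. New results

**Theorem 1.** *Assume (L1) and (L2). Let $\ell$ be a scale, $\Omega=\{\ell>0\}$ and $q=\ell^{-2}$. If $\nu(q;\Omega)<\infty$, then $H$ is essentially self-adjoint. In particular, this holds if*
$$(Hu,u)\ge-\int q|u|^2d\mu\qquad\text{for all }u\in C_c^\infty(\Omega,E).$$

**Theorem 2.** *Conditions (L1)–(L3) hold in cases (a) and (b) below. Conditions (L1) and (L2) hold in case (c).*

*(a) $|V_1|,|V_2|\in L^p_{\rm loc}$, where $p=2$ if $n\le3$, $p>2$ if $n=4$, and $p=n/2$ if $n\ge5$.*

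*(b) The symbol is scalar: $\sigma(\xi)^*\sigma(\xi)=|\xi|_{g_0}^2\operatorname{Id}$ for a metric $g_0$. Let $\Delta=d^*d\geq 0$ be the scalar Laplacian of $(g_0,\mu)$. For every compact $K$ there are $\lambda>0$ and $a<1$ such that $v=1_K|V_2|$ and $G=(\Delta+\lambda)^{-1}$ satisfy*
$$\|vG\|_{L^2\to L^2}\le a\qquad\text{or}\qquad \|Gv\|_{L^\infty}\le a .$$

*(c) $\operatorname{Dom}H_{\max}\subset W^{1,2}_{\rm loc}$, and $\int|V_2||f|^2d\mu\le C_K\|f\|^2_{W^{1,2}}$ for smooth functions $f$ supported in any compact set $K$.*

The first alternative in (b) is Assumption A of [BMS] for this Laplacian. The second covers the local contractive Dynkin class. Case (c) follows from Assumptions A and B of [BMS]. Consequently, **[BMS, Theorem 2.7] holds with $\delta=1$ in (1)**, and the operators in Milatovic's endpoint theorem are always essentially self-adjoint.

Kato's theorem [K1] gives essential self-adjointness of scalar Schrödinger operators on $\mathbb R^n$ with $0\le V\in L^2_{\rm loc}$. It fails for elliptic systems.

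**Theorem 3.** *For every $n\ge4$ there are a constant coefficient elliptic operator $D$ on a trivial bundle of finite rank over $\mathbb R^n$, and a compactly supported potential $0\le V\in L^2$, smooth away from $0$, such that*

- *$\operatorname{Dom}H_{\max}\not\subset W^{1,2}_{\rm loc}$;*
- *$H$ is not essentially self-adjoint.*

*For $n\ge5$, we also have $V\in L^p$ for every $p<n/2$.*

Thus **[BMS, Conjecture 2.4] holds if and only if $n\le3$**. The exponents in (a) are sharp, and the scalar symbol assumption in (b) cannot be removed.

**Theorem 4.** *Let $E$ be of finite type, assume (L1)–(L3), and let $C\in\mathbb R$. The following are equivalent.*

*(i) For each $\lambda<C$ there is a compact $K$ with $\nu(-\lambda;M\setminus K)<\infty$.*

*(ii) $H$ is essentially self-adjoint and $N_\tau(\lambda;H)<\infty$ for all $\lambda<C$.*

Theorems 1, 2 and 4 extend [BC, Theorems 2.5 and 2.9] to singular potentials, as requested there.

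The Morse index hypothesis can be checked by an integral. Let $H_0$ be the closure of $D^*D$, which is self-adjoint by Theorem 1. Fix $p>n/2$ with $p\ge1$. By interior elliptic regularity, interpolation and Sobolev embedding, sections in $\operatorname{Dom}(H_0+1)^{p/2}$ are continuous and satisfy
$$|u(x)|^2\le\kappa(x)\,\|(H_0+1)^{p/2}u\|^2 \tag{2}$$
for some locally bounded Borel function $\kappa$. For the flat Laplacian on $\mathbb R^n$, we may take $\kappa$ constant. Write $X_-=\max(-X,0)$, and let $\operatorname{tr}_\tau$ be the fibre trace.

**Corollary 5.** *Assume (a) or (b).*

1. *If $\int_{\{\ell>0\}}\kappa\operatorname{tr}_\tau\big[(V+\ell^{-2})_-^p\big]d\mu<\infty$ for some scale $\ell$, then $H$ is essentially self-adjoint.*
2. *If $E$ is of finite type and $\int_{M\setminus K}\kappa\operatorname{tr}_\tau\big[(V-C)_-^p\big]d\mu<\infty$ for some compact $K$, then (ii) of Theorem 4 holds.*

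The theorems of [BC] require these integrands to vanish identically. Section 6 gives an example and a consequence for Callias-type operators.

**Credit for the methods.** Bounding a current by testing a form on $e^{it\varphi}u$ is a device I know from Banica's work on the nonlinear Schrödinger equation [B]. We combine it with a partition of unity in the values of $\ell$ and a count of τ-dimensions. The proof of Theorem 2(b) adapts the use of bounded test sections by Leinfelder and Simader [LS]. Theorem 4 and Corollary 5 use the classical IMS localization, Glazman and Birman–Schwinger arguments.

## 2. Preliminaries

We use the following standard facts, for which see [Lü, Chapter 1].

- The dimension $\dim_\tau$ is faithful and countably additive.
- A bounded injective $A$-linear map $Z\to Y$ gives $\dim_\tau Z\le\dim_\tau Y$.
- $\operatorname{Tr}_\tau$ is a countable sum of positive vector functionals. Hence it is lower semicontinuous under strong limits of positive operators.

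By polar decomposition, a Hilbert space with a compatible $A$-action that injects boundedly and $A$-linearly into $L^2(M,E)$ is an $A$-Hilbert space. This applies to $Q_K$.

For a form $\mathfrak b[y]=(By,y)$ with $B$ bounded, self-adjoint and $A$-linear, put $\operatorname{ind}\mathfrak b=\operatorname{Tr}_\tau1_{(-\infty,0)}(B)$. We call the range of this projection the *negative subspace*.

**Lemma 6.** *All maps in this lemma are bounded and $A$-linear.*

*(a) Let $\mathfrak b_k$ be countably many forms on spaces $Y_k$, and let $T_k:Z\to Y_k$. Suppose that for each $z\ne0$ there is a $k$ with $\mathfrak b_k[T_kz]<0$. Then $\dim_\tau Z\le\sum_k\operatorname{ind}\mathfrak b_k$.*

*(b) If $B_j\to B$ strongly, then $\operatorname{ind}\mathfrak b\le\liminf\operatorname{ind}\mathfrak b_j$.*

*(c) If $T:Z\to Y$ has dense range, then $\operatorname{ind}\mathfrak b\le\operatorname{ind}(\mathfrak b\circ T)$.*

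*Proof.* (a) Let $P_k$ project onto the negative subspace of $\mathfrak b_k$. For sufficiently small $c_k>0$, the map $z\mapsto(c_kP_kT_kz)_k$ is a bounded injection into $\bigoplus_k\operatorname{ran}P_k$.

(b) For continuous $f$ with $0\le f\le1_{(-\infty,0)}$, we have $f(B_j)\to f(B)$ strongly. Hence $\operatorname{Tr}_\tau f(B)\le\liminf\operatorname{ind}\mathfrak b_j$. Let $f$ increase to $1_{(-\infty,0)}$.

(c) The projections $e_j=1_{[1/j,\infty)}(TT^*)$ tend strongly to $1$. We have $e_j=TS_j$ with $S_j=T^*(TT^*)^{-1}e_j$ bounded. By (a), $\operatorname{ind}(\mathfrak b\circ e_j)\le\operatorname{ind}(\mathfrak b\circ T)$. Apply (b) to $e_jBe_j$. ∎

By (a), $\nu(w;K)$ increases with $K$ and decreases with $w$. It is additive over disjoint compact sets, because both the space and the form split as direct sums.

**Lemma 7.** *(a) Each $u\in Q_K$ is a $Q$-limit of smooth sections supported in any given neighbourhood of $K$. Under (L1), $h$ is bounded on $Q_K$, and (L3), if assumed, extends to $Q_K$.*

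*(b) Assume (L1) and (L2). Let $\psi$ be a real compactly supported Lipschitz function. Then $u\mapsto\psi u$ is bounded from $\operatorname{Dom}H_{\max}$, with its graph norm, to $Q_{\operatorname{supp}\psi}$. For $u\in\operatorname{Dom}H_{\max}$ and $y\in Q_c$,*
$$h(u,y)=(H_{\max}u,y), \tag{3}$$
$$h[\psi u]=\operatorname{Re}(H_{\max}u,\psi^2u)+\|\sigma(d\psi)u\|^2. \tag{4}$$

*Proof.* (a) The bounded sections $u(1+\varepsilon|u|^2)^{-1/2}$ converge to $u$ in $Q$, by the chain rule and dominated convergence. Local mollifications of a bounded section converge in $W^{1,2}$, and also boundedly almost everywhere. Since $|V_1|\in L^1_{\rm loc}$, they converge in $Q$. Condition (L1) extends by Fatou's lemma, and (L3) then extends by continuity.

(b) Boundedness follows from (L2) and the closed graph theorem. Identity (3) holds for smooth $y$ and extends by (a). For (4), take $y=\psi^2u$ and use
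$$\|D(\psi u)\|^2=\operatorname{Re}(Du,D(\psi^2u))+\|\sigma(d\psi)u\|^2.\qquad∎$$

**Lemma 8.** *Let $\ell$ be a scale and $o\in M$. Let $\rho(x)$ be the infimum of the $\ell$-lengths $\int_\gamma\ell\,ds$ of curves from $o$ to $x$. Then $\rho$ is Lipschitz and proper, and $|d\rho|\le\ell$ almost everywhere.*

*Proof.* The difference $|\rho(x)-\rho(y)|$ is at most the $\ell$-length of any curve from $x$ to $y$. Since $\ell\le 1$ is continuous, this gives all assertions except properness.

Suppose that curves $\gamma_j$ of $\ell$-length at most $C$ join $o$ to points $x_j\to\infty$. For $m\ge1$ and large $j$, let $y_{j,m}$ be the last point of $\gamma_j$ on the sphere $d(o,\cdot)=m$. Let $a_{j,m}$ be the $\ell$-length of the arc from $y_{j,m}$ to $y_{j,m+1}$.

The spheres are compact. Along a diagonal subsequence, $y_{j,m}\to y_m$ and $a_{j,m}\to a_m$ for all $m$, with $\sum a_m\le C$. Using such an arc and two short geodesics, we can join $y_m$ to $y_{m+1}$ inside $\{d(o,\cdot)\ge m-1\}$ with $\ell$-length at most $a_m+2^{-m}$. The concatenation goes to infinity and has finite $\ell$-length, a contradiction. ∎

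## 3. Proof of Theorem 1

Suppose that $\mathcal N=\ker(H_{\max}-is)\ne0$ for $s=1$ or $s=-1$. This is a closed $A$-invariant subspace of $L^2(M,E)$. Choose a compact $K_0$ such that the compression of $1_{K_0}$ to $\mathcal N$ is nonzero. A spectral subspace of this compression gives $\eta>0$ and a nonzero closed $A$-invariant $Z\subset\mathcal N$ with
$$\int_{K_0}|u|^2d\mu\ge\eta\|u\|^2\qquad(u\in Z). \tag{5}$$
Fix $\varepsilon>0$ with $3\varepsilon<\dim_\tau Z$.

**Step 1: making the index small.** Since $\nu(q;\Omega)<\infty$, there is a compact $K\subset\Omega$ with $\nu(q;K)\ge\nu(q;\Omega)-\varepsilon$. Additivity gives $\nu(q;\Omega\setminus K)\le\varepsilon$.

Replace $\ell$ by $\min(\ell,\operatorname{dist}(\cdot,K))$. This changes $\ell$ only within a compact set, so it is still a scale. It replaces $\Omega$ by $\Omega\setminus K$ and increases $q$. We may therefore assume
$$\nu(q;\Omega)\le\varepsilon. \tag{6}$$
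Let $\Lambda$ be a Lipschitz constant of this $\ell$. Put $C_0=5\Lambda+1$ and $C_1=C_0^2+8$.

**Step 2: cutoffs.** With $\rho$ from Lemma 8, put $\varphi=\max(1-\rho/R,0)$. It has compact support and $|d\varphi|\le\ell/R$. Fix $R$ so large that
$$\varphi\ge\tfrac12\ \text{ on }K_0,\qquad R\eta>3C_1. \tag{7}$$
Let $\chi=\max(1-\operatorname{dist}(\cdot,\operatorname{supp}\varphi),0)$. Let $\beta(t)=\cos(\pi t/2)$ for $|t|\le1$, and $\beta(t)=0$ otherwise. For $k\ge0$ define
$$\psi_k=\chi\,\beta\big(\log_2(1/\ell)-k\big)\ \text{ on }\Omega,\qquad\psi_k=0\ \text{ off }\Omega.$$
Then $\psi_k$ is Lipschitz with $|d\psi_k|\le C_02^k$. It is supported in the compact set
$$S_k=\operatorname{supp}\chi\cap\{2^{-k-1}\le\ell\le2^{-k+1}\}\subset\Omega.$$
On $\Omega$ we have the locally finite sum $\sum_k\psi_k^2=\chi^2$.

The sets $S_j$ and $S_k$ are disjoint when $|j-k|\ge3$. Splitting the indices modulo $3$ and using (6), we obtain
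$$\sum_k\nu(q;S_k)\le3\varepsilon. \tag{8}$$

**Step 3: summing the currents.** For $u\in Z$ put
$$m_k=\int_{S_k}|u|^2d\mu,\qquad J_k=\operatorname{Im}\big(D(\psi_ku),\sigma(d\varphi)\psi_ku\big).$$
Then $\sum m_k\le3\|u\|^2$, and
$$J_k=\operatorname{Im}\int\psi_k^2\langle Du,\sigma(d\varphi)u\rangle\,d\mu+\operatorname{Im}\int\langle\sigma(\psi_kd\psi_k)u,\sigma(d\varphi)u\rangle\,d\mu .$$
The absolute values of the first integrands sum to at most $R^{-1}|Du||u|1_{\operatorname{supp}\varphi}$, which is integrable by (L2). Those of the second sum to at most $6C_0R^{-1}|u|^2$. So we may sum under the integrals.

Almost everywhere on $\Omega\cap\operatorname{supp}\varphi$ we have $\sum\psi_k^2=1$ and $\sum\psi_kd\psi_k=0$. Almost everywhere off this set, $d\varphi=0$. Therefore
$$\sum_kJ_k=\operatorname{Im}(Du,\sigma(d\varphi)u)=\operatorname{Im}h(u,\varphi u)=s\int\varphi|u|^2d\mu, \tag{9}$$
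where the last equality is (3).

**Step 4: a phase on each layer.** Define
$$T_k:Z\to Q_{S_k},\qquad T_ku=e^{it_k\varphi}\psi_ku,\qquad t_k=-sR\,4^k .$$
These maps are $A$-linear, and they are bounded by Lemma 7. The phase does not affect the potential term, so
$$h_q[T_ku]=h[\psi_ku]+2t_kJ_k+t_k^2\|\sigma(d\varphi)\psi_ku\|^2+\int q\psi_k^2|u|^2d\mu .$$
Since $H_{\max}u=isu$, identity (4) gives
$$h[\psi_ku]=\|\sigma(d\psi_k)u\|^2\le C_0^24^km_k.$$
On $S_k$ we have $t_k^2|d\varphi|^2\le16^k\ell^2\le4^{k+1}$ and $q\le4^{k+1}$. Hence
$$4^{-k}h_q[T_ku]\le C_1m_k-2sRJ_k .$$
By (9), (5) and (7), for $0\ne u\in Z$ the right-hand sides have sum at most
$$3C_1\|u\|^2-2R\int\varphi|u|^2d\mu\le(3C_1-R\eta)\|u\|^2<0 .$$
So every nonzero $u\in Z$ has $h_q[T_ku]<0$ for some $k$. Lemma 6(a) and (8) give $\dim_\tau Z\le3\varepsilon$, contrary to the choice of $\varepsilon$. Both deficiency spaces therefore vanish. ∎

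**Remark.** Since $\ell$ may vanish, lower bounds on a sequence of layers suffice. Let $r\ge0$ be proper and $1$-Lipschitz. Let $I_j=(a_j,a_j+d_j)$ be disjoint intervals with $a_j\to\infty$. Suppose that $H\ge-\gamma_j$, with $\gamma_j\ge1$, on sections supported in $r^{-1}(I_j)$. Under (L1) and (L2), $H$ is essentially self-adjoint if
$$\sum_j\min\big(d_j^2,\ d_j\gamma_j^{-1/2}\big)=\infty .$$
Indeed, take $\ell=\min(\gamma_j^{-1/2},\operatorname{dist}(r,\mathbb R\setminus I_j))$ on the $j$-th layer and $\ell=0$ elsewhere. For one-dimensional criteria of this kind, see [Or].

## 4. Proof of Theorem 2

Scalar estimates between $L^2$-Sobolev norms and weighted $L^2$ norms extend to Hilbert-valued functions by summing over components. We also use operator monotonicity of the square root: if $X,Y\ge0$ are self-adjoint and $\|Xf\|\le\|Yf\|$ on $\operatorname{Dom}Y$, then $X\le Y$ as forms. Applied in charts, this shows that Assumption A of [BMS] implies the inequality in (c).

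### Case (a)

Work in a chart around $x_0$, with a unitary trivialization. Let $\chi$ be a cutoff with $0\le\chi\le1$ and $\chi=1$ near $x_0$. Put $v=\chi(|V_1|+|V_2|)$. For $\lambda\ge1$, give $W^{s,2}(\mathbb R^n)$ the norm $\|f\|_s=\|(\lambda+|\xi|^2)^{s/2}\hat f\|$.

Split $v$ into a bounded part and a part with small $L^p$ norm. The Hölder and Sobolev inequalities, followed by operator monotonicity, give
$$\|vf\|\le\varepsilon_\lambda\|f\|_2,\qquad\int v|f|^2\le\varepsilon_\lambda\|f\|_1^2, \tag{10}$$
where $\varepsilon_\lambda\to0$ as $\lambda\to\infty$.

Gårding's inequality $\|u\|_{W^{1,2}}\le C_K(\|Du\|+\|u\|)$ holds by the usual proof, which uses only freezing of coefficients and Plancherel's theorem. Together with (10), it gives (L1) and (L3). Also, by (10) the $Q$-norm is locally equivalent to the $W^{1,2}$ norm. It remains to show that $\operatorname{Dom}H_{\max}\subset W^{1,2}_{\rm loc}$.

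Let $L=D^*D$, and let $L_0$ be its principal part frozen at $x_0$. The symbol of $L_0$ is $\sigma(\xi)^*\sigma(\xi)\ge c_0|\xi|^2$ with $c_0>0$. Hence $(L_0+\lambda)^{-1}:W^{s-2,2}\to W^{s,2}$ has norm at most $\max(1,c_0^{-1})$.

Put $\mathcal R=\chi(L-L_0+V)$, and let $b^{jk}$ be its second order coefficients. Up to lower order terms, its principal part can be written as $\sum\partial_j\partial_k(b^{jk}\,\cdot)$ or as $\sum\partial_j(b^{jk}\partial_k\,\cdot)$. Using these two expressions, (10) and duality, we get
$$\|\mathcal R\|_{W^{s,2}\to W^{s-2,2}}\le\sum_{j,k}\|b^{jk}\|_\infty+o(1)\qquad(\lambda\to\infty,\ s=0,1).$$
Choose first $\operatorname{supp}\chi$ small and then $\lambda$ large. By a Neumann series, $P=L_0+\lambda+\mathcal R$ is a bijection $W^{s,2}\to W^{s-2,2}$ for both $s=0$ and $s=1$.

Let $u\in\operatorname{Dom}H_{\max}$, and let $\varphi$ be smooth and supported in the interior of $\{\chi=1\}$. Then
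$$P(\varphi u)=\varphi H_{\max}u+[L,\varphi]u+\lambda\varphi u\in W^{-1,2}.$$
Surjectivity for $s=1$ and injectivity for $s=0$ give $\varphi u\in W^{1,2}$.

### Case (b)

We have $g_0\ge g$, so $g_0$ is complete. Hence the form domain of $\Delta$ is $W^{1,2}(M,g_0,\mu)$.

For any unitary connection $\nabla$, the difference $D^*D-\nabla^*\nabla$ is formally symmetric of order at most one, so its first order coefficients are skew-adjoint. We can cancel them by adding a skew-adjoint endomorphism-valued one-form to $\nabla$. Thus we may assume $D^*D=\nabla^*\nabla+S$, with $S$ a smooth endomorphism.

Fix $K$ and the corresponding $v,\lambda,a,G$. Both alternatives imply $v\le a(\Delta+\lambda)$ as forms. In the first, use operator monotonicity. In the second, apply Schur's test to $v^{1/2}Gv^{1/2}$ with test function $v^{1/2}$. Put $W=1_KV_2$. Since $|d|z||\le|\nabla z|$,
$$(Wz,z)\le a\big(\|\nabla z\|^2+\lambda\|z\|^2\big). \tag{11}$$
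This proves (L1) and (L3).

*Bounded test sections.* Let $\mathcal H$ be the Hilbert space of $z\in L^2$ with $\nabla z\in L^2$ and $V_1^{1/2}z\in L^2$. Its inner product is
$$e(z,y)=(\nabla z,\nabla y)+(V_1z,y)+\lambda(z,y).$$
For a bounded compactly supported section $f$, let $z=z_f\in\mathcal H$ solve $e(z,y)=(f,y)$ for all $y\in\mathcal H$.

Put $|z|_\varepsilon=(|z|^2+\varepsilon^2)^{1/2}$ and take $y=\eta z/|z|_\varepsilon$ with $0\le\eta\in C_c^\infty(M)$. We have $V_1\ge0$ and
$$\operatorname{Re}\big\langle\nabla z,\nabla(z/|z|_\varepsilon)\big\rangle=\frac{|\nabla z|^2}{|z|_\varepsilon}-\frac{|\operatorname{Re}\langle\nabla z,z\rangle|^2}{|z|_\varepsilon^3}\ge0 .$$
Taking real parts and letting $\varepsilon\to0$ therefore gives
$$(d|z|,d\eta)+\lambda(|z|,\eta)\le(|f|,\eta).$$
This extends to all $0\le\eta\in W^{1,2}$. With $\eta=\max(|z|-G|f|,0)$ we obtain
$$|z_f|\le G|f|\le\|f\|_\infty/\lambda. \tag{12}$$
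Hence $V_1z_f\in L^2_{\rm loc}$, and so $\nabla^*\nabla z_f\in L^2_{\rm loc}$. Since $z_f\in W^{1,2}_{\rm loc}$, scalar elliptic regularity in a trivialization gives $z_f\in W^{2,2}_{\rm loc}\cap L^\infty$.

*Proof of (L2).* Let $u\in\operatorname{Dom}H_{\max}$ and $w=\varphi u$, with $\varphi$ smooth and supported in $K$. The distribution
$$\Phi=(\nabla^*\nabla+V_1-W+\lambda)w=\varphi H_{\max}u+[D^*D,\varphi]u+(\lambda-S)w$$
has compact support and lies in $W^{-1,2}$. By (11) and the Lax–Milgram lemma, there is $w_1\in\mathcal H$ with $e(w_1,y)-(Ww_1,y)=\Phi(y)$ for all $y\in\mathcal H$. In particular,
$$(w_1,f)-(Ww_1,z_f)=\Phi(z_f).$$

The same identity holds with $w$ in place of $w_1$. To see this, test the definition of $\Phi$ against mollifications of $z_f$ near $K$. They converge in $W^{2,2}$ and boundedly almost everywhere, while $V_1w$ and $Ww$ are integrable.

Thus $w_0=w-w_1\in L^2$ satisfies $(w_0,f)=(Ww_0,z_f)$. Take $f=\eta w_0/|w_0|$, set to zero where $w_0=0$, with $\eta\ge0$ bounded and compactly supported. By (12),
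$$\int\eta|w_0|\,d\mu\le\int v|w_0|\,G\eta\,d\mu . \tag{13}$$
By monotone convergence, (13) holds for all $0\le\eta\in L^2$.

In the first alternative, $\eta=|w_0|$ gives $\|w_0\|^2\le a\|w_0\|^2$, so $w_0=0$. In the second, $\eta=v$ gives $\int v|w_0|\le a\int v|w_0|<\infty$. Then $v|w_0|=0$, and (13) gives $w_0=0$. In both cases $\varphi u=w_1\in\mathcal H$, which is (L2).

### Case (c)

Condition (L1) is immediate. Let $u\in\operatorname{Dom}H_{\max}$ and let $\varphi\in C_c^\infty(M)$ be real. Each section $y_\varepsilon=\varphi^2u(1+\varepsilon|u|^2)^{-1/2}$ is bounded, and the $W^{1,2}$ norms of these sections are bounded uniformly in $\varepsilon$. Since $V_ju\in L^1_{\rm loc}$, mollification justifies using $y_\varepsilon$ as a test section:
$$(V_1u,y_\varepsilon)=(H_{\max}u,y_\varepsilon)-(Du,Dy_\varepsilon)+(V_2u,y_\varepsilon).$$
The right side is bounded as $\varepsilon\to0$. Monotone convergence gives $\int\varphi^2\langle V_1u,u\rangle\,d\mu<\infty$, which proves (L2). ∎

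## 5. Proof of Theorem 3

Let the fibre be the space of complex $n\times n$ matrices, with the Hilbert–Schmidt inner product. For $b>0$ put
$$DU=(\nabla U,\sqrt b\,\operatorname{div}U),\qquad(\operatorname{div}U)_i=\sum_j\partial_jU_{ij}.$$
Then $D$ is elliptic, and $L=D^*D=-\sum\partial_j^2-b\nabla\operatorname{div}$ is the Lamé operator on each row. We construct a singular $U$ with $\langle U,-LU\rangle>0$ pointwise near $0$.

**Radial reduction.** Put $r=|x|$, $\omega=x/r$, $\Pi=\omega\omega^T$ and $\Pi^\perp=I-\Pi$. For radial functions $P_1,P_2,S$, differentiation gives
$$\sum_j\partial_j^2\Pi=r^{-2}\big(2\Pi^\perp-2(n-1)\Pi\big),$$
$$\operatorname{div}(P_1\Pi+P_2\Pi^\perp)=\Big(P_1'+\frac{n-1}r(P_1-P_2)\Big)\omega,\qquad\nabla(S\omega)=S'\Pi+\frac Sr\Pi^\perp .$$
Identify $c=(\alpha,\beta)\in\mathbb R^2$ with $\alpha\Pi+\beta\Pi^\perp$, so that $\langle c,\tilde c\rangle=\alpha\tilde\alpha+(n-1)\beta\tilde\beta$. Then
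$$-L(r^{-a}c)=r^{-a-2}\,\Theta(a)c,$$
where $\Theta(a)c=(\tilde\alpha,\tilde\beta)$ is given by
$$\begin{aligned}\tilde\alpha&=a(a+2-n)\alpha-2(n-1)(\alpha-\beta)-b(a+1)\zeta,\\ \tilde\beta&=a(a+2-n)\beta+2(\alpha-\beta)+b\zeta,\\ \zeta&=(n-1-a)\alpha-(n-1)\beta .\end{aligned} \tag{14}$$
On such fields $L$ is an ordinary differential operator of Euler type. With $t=\log(1/r)$, we therefore have $-L=r^{-2}\Theta(\partial_t)$.

**Dimensions $n\ge5$.** Take
$$a=\frac{n-1}2,\qquad c=\Big(1,\frac n{2(n-1)}\Big),\qquad U=r^{-a}c .$$
Then $\zeta=-\frac12$. The number $\langle c,\Theta(a)c\rangle$ is affine in $b$, with slope
$$\zeta\big(-(a+1)\alpha+(n-1)\beta\big)=\tfrac14 .$$
Fix $b$ so large that this number is positive. Then $f=-LU$ satisfies
$$\langle U,f\rangle>0,\qquad\frac{|f|^2}{\langle U,f\rangle}=\frac{\rm const}{r^{2}}. \tag{15}$$

**Dimension $n=4$.** Here any $b>0$ works. By (14),
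$$\Theta(2)(\alpha,\beta)=\big((2+b)\alpha-(2+3b)\beta\big)\,(-3,1).$$
The vector $c_0=(2+3b,\,2+b)$ lies in the kernel; it corresponds to Kelvin's fundamental solution. It is not orthogonal to the range, since $\langle c_0,(-3,1)\rangle=-6b$. We can therefore choose $c_1\in\mathbb R^2$ such that
$$c_2=\Theta(2)c_1-\Theta'(2)c_0\quad\text{satisfies}\quad\langle c_0,c_2\rangle=1 .$$
For small $r$ put $U=r^{-2}(t^{-1}c_0+t^{-2}c_1)$. Then
$$f=-LU=r^{-4}\,\Theta(2+\partial_t)(t^{-1}c_0+t^{-2}c_1)=r^{-4}\big(t^{-2}c_2+O(t^{-3})\big).$$
Hence, near the origin,
$$\langle U,f\rangle=r^{-6}t^{-3}\big(1+O(t^{-1})\big)>0,\qquad\frac{|f|^2}{\langle U,f\rangle}=O(r^{-2}t^{-1}). \tag{16}$$
The function $r^{-2}t^{-1}$ is square integrable near $0\in\mathbb R^4$, because $\int^\infty t^{-2}dt<\infty$.

**The potential.** In both cases, define on a small punctured ball
$$V(x)X=\frac{\langle X,f(x)\rangle}{\langle U(x),f(x)\rangle}\,f(x).$$
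Then $V\ge0$, $VU=f$ and $|V|=|f|^2/\langle U,f\rangle$. Extend $V$ to $\mathbb R^n$ by multiplying it by a nonnegative smooth cutoff equal to $1$ on a smaller ball $\mathcal B$. By (15) and (16), $V$ has the stated integrability.

We have $U\in L^2(\mathcal B)$, hence $VU\in L^1(\mathcal B)$, and $(L+V)U=0$ on $\mathcal B\setminus\{0\}$. This equation also holds across $0$ in distributions. Indeed, cutting a test section off at radius $\varepsilon$ produces a commutator error bounded by
$$C\varepsilon^{-2}\int_{\varepsilon<r<2\varepsilon}|U|\,dx .$$
This is $O(\varepsilon^{(n-3)/2})$ for $n\ge5$ and $O(1/|\log\varepsilon|)$ for $n=4$, so it tends to $0$.

Let $\chi\in C_c^\infty(\mathcal B)$ equal $1$ near $0$. Then $(L+V)(\chi U)=[L,\chi]U$ is smooth and compactly supported, so $\chi U\in\operatorname{Dom}H_{\max}$.

However, $|\partial_rU|$ is comparable to $r^{-(n+1)/2}$ for $n\ge5$ and to $r^{-3}t^{-1}$ for $n=4$. Thus $\chi U\notin W^{1,2}_{\rm loc}$. Since $\|\nabla y\|^2\le(Hy,y)$ for test sections $y$, the domain of the closure of $H$ lies in $W^{1,2}$. The closure is therefore different from $H_{\max}$. ∎

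## 6. The counting function and integral criteria

### Proof of Theorem 4

**(i) ⇒ (ii).** Fix $\lambda<\lambda'<\lambda''<C$ and a nonempty compact $K$ with $\nu(-\lambda'';M\setminus K)<\infty$. Theorem 1, applied with
$$\ell=\min\big(\operatorname{dist}(\cdot,K),(1+|\lambda''|)^{-1/2}\big),$$
shows that $H$ is essentially self-adjoint.

*The index is finite on every compact set $K'$.* On the negative subspace of $h_{-\lambda''}$ in $Q_{K'}$, condition (L3) gives $\|u\|_{W^{1,2}}\le C'\|u\|$. Take a finite smooth partition of unity $\chi_i$ near $K'$, subordinate to trivializing coordinate cubes.

If all Fourier coefficients of frequency at most $m$ of all the $\chi_iu$ vanish, then Parseval's identity gives $\|u\|\le C''m^{-1}\|u\|_{W^{1,2}}$. For $m>C'C''$, these coefficients therefore inject the negative subspace into a finite sum of fibres. Since $E$ is of finite type, $\nu(-\lambda'';K')<\infty$.

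*The index is finite on $M$.* Choose a Lipschitz function $\theta$ that equals $0$ near $K$, equals $\pi/2$ outside a compact set, and satisfies $|d\theta|^2\le\lambda''-\lambda'$. For $u\in Q_c$,
$$h[u\cos\theta]+h[u\sin\theta]=h[u]+\|\sigma(d\theta)u\|^2 .$$
Hence $h_{-\lambda''}[u\cos\theta]+h_{-\lambda''}[u\sin\theta]\le h_{-\lambda'}[u]$. Lemma 6(a) gives
$$\nu(-\lambda';M)\le\nu(-\lambda'';\operatorname{supp}\cos\theta)+\nu(-\lambda'';M\setminus K)<\infty .$$

*The index bounds the counting function.* Let $Y$ be the range of $1_{[-m,\lambda]}(H)$, and put $\varphi_j=\max(1-d(o,\cdot)/j,0)$. By (4), for $u\in Y$,
$$h_{-\lambda'}[\varphi_ju]=\operatorname{Re}\big((H-\lambda')u,\varphi_j^2u\big)+\|\sigma(d\varphi_j)u\|^2 .$$
These forms on $Y$ have index at most $\nu(-\lambda';M)$, by Lemma 6(a). Their operators converge strongly to the negative definite operator $(H-\lambda')|_Y$. Lemma 6(b) gives $\dim_\tau Y\le\nu(-\lambda';M)$. Letting $m\to\infty$ proves $N_\tau(\lambda;H)<\infty$.

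**(ii) ⇒ (i).** Let $K$ be compact and let $O\supset K$ be open and relatively compact. Let $Z$ and $Y$ be the closures of $C_c^\infty(O,E)$ in the graph norm of $H$ and in the $Q$-norm, respectively. By (L3), the inclusion $Z\to Y$ is bounded, and it has dense range. By Lemma 7, $Q_K\subset Y$.

On $Z$ we have $h_{-\lambda}[u]=((H-\lambda)u,u)$. So $1_{(-\infty,\lambda]}(H)$ is injective on the negative subspace of this form in $Z$. Lemma 6(a) and (c) give $\nu(-\lambda;K)\le N_\tau(\lambda;H)$. Thus $\nu(-\lambda;M)<\infty$ for all $\lambda<C$. ∎

### Proof of Corollary 5

Let $w$ be locally bounded on an open set $\Omega$, and let $0<\varepsilon\le1$. We claim that
$$\nu(w+\varepsilon;\Omega)\le\varepsilon^{-p}\int_\Omega\kappa\operatorname{tr}_\tau\big[(V+w)_-^p\big]d\mu . \tag{17}$$

Fix a compact $K\subset\Omega$. Put $W=1_K(V+w)_-$ and $W_m=\min(W,m)$. Since $|W|\le1_K(|V_2|+|w|)$, the form $(Wu,u)$ is bounded on $Q_K$ in both cases (a) and (b). The forms
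$$\mathfrak b_m[u]=\varepsilon\|(H_0+1)^{1/2}u\|^2-(W_mu,u)$$
on $Q_K$ decrease to a bounded form that is at most $h_{w+\varepsilon}$. Their operators converge strongly, so Lemma 6 gives
$$\nu(w+\varepsilon;K)\le\liminf_m\operatorname{ind}\mathfrak b_m .$$

Put $X=(H_0+1)^{-1/2}W_m(H_0+1)^{-1/2}$. Substituting $z=(H_0+1)^{1/2}u$ and using Lemma 6(a), we get
$$\operatorname{ind}\mathfrak b_m\le\operatorname{Tr}_\tau1_{(\varepsilon,\infty)}(X)\le\varepsilon^{-p}\operatorname{Tr}_\tau X^p .$$
Kosaki's inequality [Ko] states that
$$\operatorname{Tr}\big[(b^{1/2}ab^{1/2})^p\big]\le\operatorname{Tr}\big[b^{p/2}a^pb^{p/2}\big]$$
for $p\ge1$ and positive $a,b$ in a von Neumann algebra with a faithful normal semifinite trace. Hence $\operatorname{Tr}_\tau X^p\le\operatorname{Tr}_\tau T^*T$, where $T=W_m^{p/2}(H_0+1)^{-p/2}$.

Write $(Tu)(x)=T_xu$, where $T_x:L^2(M,E)\to E_x$ is $A$-linear. By (2), $T_xT_x^*\le\kappa(x)W_m(x)^p$. Writing $\operatorname{Tr}_\tau=\sum_j(\,\cdot\,\xi_j,\xi_j)$ and using Tonelli's theorem,
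$$\operatorname{Tr}_\tau T^*T=\int\sum_j|T_x\xi_j|^2d\mu=\int\operatorname{Tr}_\tau(T_x^*T_x)\,d\mu=\int\operatorname{tr}_\tau(T_xT_x^*)\,d\mu\le\int\kappa\operatorname{tr}_\tau(W^p)\,d\mu .$$
This proves (17).

For part 1, (17) gives $\nu(q+1;\Omega)<\infty$ with $q=\ell^{-2}$. Since $q+1\le2q$, Theorem 1 applies to the scale $\ell/\sqrt2$. For part 2, take $w=-C$, $\Omega=M\setminus K$ and $\varepsilon=\min(1,C-\lambda)$, and apply Theorem 4. ∎

### Finite index is strictly weaker than $H+q\ge0$

Take $M=\mathbb R^n$, $D=d$ and fibre $l^2(A)$, where $A$ is a II$_1$ factor. Let $P_t$, $0\le t\le1$, be increasing $A$-linear projections with $\operatorname{tr}_\tau P_t=t$. Put
$$V(x)=-e^{|x|}P_{\exp(-(p+1)|x|)} .$$
Then $\operatorname{tr}_\tau[V(x)_-^p]=e^{-|x|}$. By Corollary 5, $H$ is essentially self-adjoint and $N_\tau(\lambda;H)<\infty$ for all $\lambda<0$.

Yet $H+\ell^{-2}\ge0$ fails for every scale. Suppose it held. Test it on a bump function supported in a ball about $x$ whose radius is a small fixed multiple of $\ell(x)$, multiplied by a vector in $\operatorname{ran}P_t$ with $t$ small. This gives $e^{|x|}\le C\ell(x)^{-2}$. So $\ell$ is integrable along rays, a contradiction.

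### Callias-type operators

Take $\mathcal D$ and $\mathcal F$ as in [BC, §2.17], with $\mathcal D$ elliptic and $\mathcal F$ smooth and anticommuting with the symbol of $\mathcal D$. Then $(\mathcal D+\mathcal F)^2=\mathcal D^2+V$ with $V=\mathcal F^2+\{\mathcal D,\mathcal F\}$. Let $\kappa$ be as in (2) for $\mathcal D^2$. Suppose that for some $\varepsilon>0$ and some compact $K$,
$$\int_{M\setminus K}\kappa\operatorname{tr}_\tau\big[(\mathcal F^2+\{\mathcal D,\mathcal F\}-\varepsilon)_-^p\big]d\mu<\infty .$$
Then $D+F$ is τ-Fredholm.

Indeed, the closure $\mathcal T$ of $\mathcal D+\mathcal F$ is self-adjoint [BC, Theorem 2.3]. By Corollary 5, $\mathcal D^2+V$ is essentially self-adjoint, so its closure is $\mathcal T^2$, and $N_\tau(\varepsilon/2;\mathcal T^2)<\infty$. Finiteness of $N_\tau(\lambda;\mathcal T^2)$ for some $\lambda>0$ is equivalent to τ-Fredholmness [BC, Lemma 2.14].

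Under the hypothesis of [BC, Theorem 2.19], the integrand above is zero. For an abstract Fredholm criterion in a different direction, see [SS].
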